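# K−1 well-informed antennas are necessary and sufficient for decentralized network MIMO to reach the centralized capacity region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several transmitters share the messages of $K$ users, but each has its own channel estimate. Bazco-Nogueras et al. showed that such a network can asymptotically match the sum rate of centralized zero-forcing. We show that it matches the entire centralized *capacity region*, with a gap that decays polynomially in the SNR, provided the best-informed transmitter has at least $K-1$ antennas. The proof simulates an arbitrary centralized code, so it needs no formula for that region. We also prove a converse: with $K-2$ or fewer antennas at that transmitter, the gap grows in proportion to $\log \mathrm{SNR}$, whatever code is used.

## 1. Model and results

### 1.1 Model

There are $K\ge2$ single-antenna users and $J\ge2$ transmitters (TXs), with $M\ge K$ antennas in total. TX 1 owns the first $N$ antennas, where $1\le N<M$. User $k$ receives
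$$Y_{k,t}=h_{k,t}X_t+Z_{k,t},\qquad Z_{k,t}\sim\mathcal{CN}(0,1).$$
Here $h_{k,t}$ is row $k$ of a standard Gaussian $K\times M$ matrix $H_t$, meaning one with i.i.d. $\mathcal{CN}(0,1)$ entries. TX $j$ observes an estimate $\hat H_t^{(j)}$. We treat two estimation models.

* **Gaussian model** [2]. $\hat H^{(j)}=\rho_jH+\sigma_j\Xi^{(j)}$, where $\rho_j=\sqrt{1-\sigma_j^2}$ and the $\Xi^{(j)}$ are standard Gaussian, independent of each other and of $H$.
* **Random vector quantization (RVQ) model** [1]. Here $K=M=J=2$ and $N=1$. Each row of $\hat H^{(j)}$ is the vector closest in angle to the corresponding row of $H$, among $2^{\beta_j}$ freshly drawn isotropic unit vectors. As in [1], the TX uses only the selected vectors.

The states $S_t=(H_t,\hat H^{(1)}_t,\dots,\hat H_t^{(J)})$ are i.i.d. and known to the receivers. All TXs know the independent messages $W=(W_1,\dots,W_K)$. All nodes share a random seed $U$, independent of everything else. We consider two power constraints:

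* **(AP)**, average: $\frac1n\sum_t\mathbb E|X_{m,t}|^2\le P$ for each antenna $m$.
* **(IP)**, instantaneous, as in [1, 2]: $\mathbb E[|X_{m,t}|^2\mid S^n]\le P$ almost surely, for all $m,t$.

We compare three capacity regions, which differ only in what the encoders know.

* $\mathcal C_{\rm dec}$: the input of TX $j$ is a function of $W$, $U$ and its own estimate sequence.
* $\mathcal C_{\rm cen}$: the whole input is a function of $W$, $U$ and the estimate sequence of TX 1.
* $\mathcal C_{\rm pool}$: the whole input is a function of $W$, $U$ and all the estimate sequences.

The last region contains the other two. Encoders may be nonlinear and noncausal. Define
$$\operatorname{gap}(\mathcal A,\mathcal B)=\inf\{\Delta\ge0:\ (R-\Delta\mathbf 1)^+\in\mathcal B\ \text{ for all }R\in\mathcal A\}.$$

Throughout, $P\ge2$, logarithms are natural, $\|\cdot\|$ is the operator norm, $A^+$ is the pseudo-inverse of a matrix $A$, and TV is total variation distance. The letter $C$ denotes constants depending only on $K,M,J$.

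### 1.2 Previous results

Suppose the error variance at TX $j$ is $P^{-\alpha_j}$, with $1\ge\alpha_1>\alpha_2\ge\dots\ge\alpha_J>0$.

Bazco-Nogueras, Miretti, de Kerret, Gesbert and Gresset [1] proved that, in the $2\times2$ RVQ model, the sum rate of centralized zero-forcing (ZF) is achievable up to $o(1)$. The strongest extension I know is [2], which proves this in the Gaussian model with $K$ users and $N\ge K-1$.

In both papers the benchmark is ZF, which falls short of capacity. ZF has $K\alpha_1$ sum degrees of freedom (DoF) [8], while the optimum is $1+(K-1)\alpha_1$ [6]. Even with perfect estimates, ZF loses a constant against dirty-paper coding [7].

For fewer well-informed antennas, [3] proves the centralized upper bound $1+(K-1)\alpha_1$ on the sum DoF. It shows that one well-informed antenna attains this bound when $\alpha_1\le1/(1+K(K-2))$, and suggests on linear-algebra grounds that this should not persist in general. Converses that exploit decentralization are known for two multi-antenna users [4]. Exact capacity results are known for a single receiver [9].

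### 1.3 New results

**Theorem 1 (sharp threshold).** Consider the Gaussian model under (AP), with $\sigma_j^2=P^{-\alpha_j}$ and $1\ge\alpha_1>\alpha_2\ge\dots\ge\alpha_J>0$.

(a) If $N\ge K-1$, then with $\theta=\min\{\alpha_J/12,\ (\alpha_1-\alpha_2)/2\}$,
$$\operatorname{gap}(\mathcal C_{\rm cen},\mathcal C_{\rm dec})=O(P^{-\alpha_J/12}\log P),\qquad \operatorname{gap}(\mathcal C_{\rm pool},\mathcal C_{\rm dec})=O(P^{-\theta}\log P).$$
In particular, the Hausdorff distances between the three regions tend to zero.

(b) If $N\le K-2$, then with $c=1+(M-N+2)(1+N(M+2))$,
$$\operatorname{gap}(\mathcal C_{\rm pool},\mathcal C_{\rm dec})\ge\operatorname{gap}(\mathcal C_{\rm cen},\mathcal C_{\rm dec})\ge\frac{\alpha_1-\alpha_2}{c}\log P-C .$$

Under (IP), part (b) holds unchanged, and part (a) holds provided $M=K$ or $N\ge K$.

Part (a) rests on a non-asymptotic bound, which also covers the model of [1].

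**Theorem 2.** There is $\delta_0=\delta_0(K,M,J)>0$ such that, for $0<\delta\le\delta_0$,
$$\operatorname{gap}(\mathcal C_{\rm cen},\mathcal C_{\rm dec})\le C\delta\log(P/\delta)$$
in each of the following cases:

1. the Gaussian model under (AP), with $N\ge K-1$ and all $\sigma_j\le\delta^6$;
2. the same under (IP), provided $M=K$ or $N\ge K$;
3. the RVQ model under either constraint, with $\beta_1,\beta_2\ge12\log_2(1/\delta)$.

The decentralized encoders can be taken to be causal.

Case 3 strengthens the rate conclusion of [1] in three ways. The ZF sum rate is replaced by the whole capacity region. The gap has an explicit rate of decay. Finally, TX 2 needs only $12\log_2\log P+\omega(1)$ feedback bits per user, instead of $\alpha_2\log_2P$, however accurate TX 1 is.

**Method.** The TXs run a centralized code on a *fictitious* sequence of estimates drawn from the seed. They transmit each resulting symbol in a real slot whose estimate is close to the fictitious one. TX 1 then corrects the difference, up to a scalar gain at each receiver.

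Coarse quantization as a means of agreement comes from [1]. Letting the best TX correct for the others is the active–passive principle of [5]. Sorting slots by their state goes back to [10]. The converse uses statistically equivalent copies of a receiver, a device used for example in [11].

## 2. Two general lemmas

A *scheme* consists of a length $n$, arbitrary independent random variables $W_1,\dots,W_K$, and encoders of one of the three types that satisfy the power constraint. It has no decoders. Its *information rates* are
$$I_k=\tfrac1nI(W_k;Y_k^n\mid S^n,U).$$

**Lemma 1.** Each capacity region is the closure of the set of nonnegative vectors dominated by the information rates of a scheme of the corresponding type.

*Proof.* A code is a scheme, so Fano's inequality gives one inclusion. For the other, repeat a scheme with independent seeds. Give user $k$ an outer random codebook, drawn from the seed, whose symbols are i.i.d. copies of $W_k$. Averaged over the other users' codebooks, user $k$ sees a memoryless channel with input $W_k$ and output $(Y_k^n,S^n,U)$. The single-user coding theorem gives every rate below $I_k$. The power constraint, the encoder type and causality are preserved. ∎

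The next lemma shows that information rates are stable under small changes in the channel law, uniformly in the scheme and its length.

**Lemma 2.** Let $\Omega$ be independent of $W$. Let $x_s=x_s(W,\Omega)\in\mathbb C^M$, $1\le s\le n$, satisfy $\sum_s\mathbb E\|x_s\|^2\le nMP$, and let $\mathcal G\subset\{1,\dots,n\}$ be determined by $\Omega$. Consider two systems:
$$y_s=(G_sx_s)_k+z_s\quad(s\le n),\qquad y'_s=(G'_sx_s)_k+z'_s\quad(s\in\mathcal G).$$
In each system, given $\Omega$, the matrices, the noises and $W$ are mutually independent. The conditional laws are $G_s\sim\nu_s$, $G_s'\sim\nu'_s$, $z_s\sim\mathcal{CN}(0,1)$ and $z_s'\sim\mathcal{CN}(0,v_s)$, with $v_s\le1+\varepsilon$. Assume $\mathbb E\|G_s\|^2\le KM$, $0<\varepsilon\le1/2$, and
$$\mathbb E\Big[n-|\mathcal G|+\sum_{s\in\mathcal G}\mathrm{TV}(\nu_s,\nu_s')\Big]\le n\varepsilon .$$
Then
$$I(W_k;y'_{\mathcal G}\mid\Omega,G'_{\mathcal G})\ge I(W_k;y^n\mid\Omega,G^n)-Cn\varepsilon\log(P/\varepsilon).$$

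*Proof.* Given $\Omega$, couple each pair $(G_s,G_s')$ maximally, independently over $s$ and independently of $W$. Both mutual informations are unchanged if we condition on $\Theta=(\Omega,G^n,G'_{\mathcal G})$ instead.

Let $\mathcal A=\{s\in\mathcal G:G_s=G_s'\}$, so that $\mathbb E|\mathcal A^c|\le n\varepsilon$. Put $p_s=\mathbb E[\|x_s\|^2\mid\Theta]$. The Gaussian maximum-entropy bound gives
$$I(W_k;y_{\mathcal A^c}\mid y_{\mathcal A},\Theta)\le\mathbb E\sum_{s\notin\mathcal A}\log(1+\|G_s\|^2p_s)\le n\varepsilon\Big[\log\Big(1+\frac{KM}\varepsilon\Big)+\log\Big(1+\frac{MP}\varepsilon\Big)\Big].$$
The second inequality uses $\log(1+ab)\le\log(1+a)+\log(1+b)$, Jensen's inequality, and the fact that $\varepsilon\log(1+a/\varepsilon)$ increases with $\varepsilon$.

For $s\in\mathcal A$ put $y_s''=y_s+\zeta_s$, with fresh $\zeta_s\sim\mathcal{CN}(0,\varepsilon)$. In law, $y''_{\mathcal A}$ is a degraded version of $y'_{\mathcal A}$. Moreover,
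$$\begin{aligned}I(W_k;y_{\mathcal A}\mid\Theta)-I(W_k;y''_{\mathcal A}\mid\Theta)&\le I(W;\zeta_{\mathcal A}\mid y''_{\mathcal A},\Theta)\\&\le n\,[h(\zeta)-h(\zeta\mid z+\zeta)]=n\log(1+\varepsilon).\end{aligned}\tag{1}$$
Adding the two losses proves the lemma. ∎

We will also use the following bound, for a standard Gaussian row vector $\xi$ of length at most $M$ and a square matrix $\Lambda$:
$$\mathrm{TV}(\xi\Lambda,\xi)\le C\|\Lambda-I\|.\tag{2}$$
For $\|\Lambda-I\|\le1/2$, the relative entropy is $\operatorname{tr}(\Lambda^*\Lambda-I)-\log\det\Lambda^*\Lambda\le C\|\Lambda-I\|^2$, and Pinsker's inequality applies. Otherwise (2) is trivial.

## 3. Simulating a centralized scheme

In this section $N\ge K-1$, $\delta\le\delta_0$ and $\lambda=\delta^{-1/2}$.

### 3.1 Turning one channel into a nearby one

Let $A_{[r]}$ denote the first $r$ columns of a $K\times M$ matrix $A$. Call $A$ *regular* if:

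* $\|A\|\le\lambda$;
* $A_{[K]}$ is invertible and $\|A_{[K]}^{-1}\|\le\lambda$;
* a unit row vector $u$ with $uA_{[K-1]}=0$ has $|u_k|\ge1/\lambda$ for all $k$.

Regularity implies $\|A^+\|\le\lambda$ and $\|A_{[K-1]}^+\|\le\lambda$.

Define $\mathcal V(A)=\mathbb C^M$ if $N\ge K$, and $\mathcal V(A)=\operatorname{range}(A^*)$ if $N=K-1$.

**Lemma 3.** Let $A,B$ be regular, with $\|A-B\|\le\sqrt{2KM}\,\delta^3$. There are a diagonal $K\times K$ matrix $D$ and an $M\times M$ matrix $T$ such that:

(i) $BTx=DAx$ for all $x\in\mathcal V(A)$;

(ii) $T$ changes only the first $N$ coordinates of a vector;

(iii) $\|D-I\|,\ \|T-I\|\le C_1\delta$, where $C_1=C_1(K,M)$.

*Proof.* Let $\iota_r:\mathbb C^r\to\mathbb C^M$ pad a vector with zeros. If $N\ge K$, take $D=I$ and $T=I+\iota_KB_{[K]}^{-1}(A-B)$.

Suppose $N=K-1$. Let $u$ be a unit row with $uB_{[K-1]}=0$, and set
$$F=(B-A)A^+,\qquad D=I+\operatorname{diag}\Big(\frac{(uF)_k}{u_k}\Big),\qquad T=I+\iota_{K-1}B_{[K-1]}^+(D-I-F)A .$$
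By construction $u(D-I-F)=0$. So the columns of $D-I-F$ lie in the range of $B_{[K-1]}$, and
$$BT=B+(D-I-F)A.$$
For $x\in\mathcal V(A)$ we have $x=A^+Ax$, hence $Bx=(I+F)Ax$. This proves (i), and (ii) is clear. Finally, $\|F\|\le C\delta^3\lambda$, $\|D-I\|\le C\delta^3\lambda^2$ and $\|T-I\|\le C\delta^3\lambda^4=C\delta$. ∎

### 3.2 The simulation

Let $\nu_A$ be the conditional law of $H$ given $\hat H^{(1)}=A$. We need three properties of the estimation model, which are verified in Section 4.

* **(E1)** $\mathbb E\|\hat H^{(j)}-\hat H^{(1)}\|\le C\delta^6$ for all $j$.
* **(E2)** $\Pr(\hat H^{(1)}\text{ is not regular})\le C\delta$.
* **(E3)** Let $A,B$ be possible values of $\hat H^{(1)}$ satisfying the hypotheses of Lemma 3, and let $H\sim\nu_B$. There is a matrix $H'=H'(H,A,B)$ such that $H'x=D^{-1}HTx$ for all $x\in\mathcal V(A)$, and $\mathrm{TV}(\operatorname{law}(H'),\nu_A)\le C\delta$.

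Call a scheme of type $\mathcal C_{\rm cen}$ *admissible* if $X_t\in\mathcal V(\hat H_t^{(1)})$ almost surely for all $t$. If $M=K$ or $N\ge K$, every such scheme is admissible.

**Proposition 4.** Assume (E1)–(E3). For every admissible centralized scheme there is a causal decentralized scheme, obeying the same power constraint, whose information rates are smaller by at most $C\delta\log(P/\delta)$.

*Proof.* Write $B_t=\hat H_t^{(1)}$.

**Step 1: labels.** Partition $\mathbb C^{K\times M}\cong\mathbb R^{2KM}$ by a cubic grid of side $\delta^3$. Under a uniformly random shift of the grid, two points are separated with probability at most their $\ell_1$ distance divided by $\delta^3$. By (E1), we can therefore fix a shift for which the $J$ estimates lie in one cube with probability at least $1-C\delta^3$.

Give each cube that meets $\{\|A\|\le\lambda\}$ its own label, and give all remaining cubes one common label. There are finitely many labels. Let $\eta(B)$ be the probability that the $J$ labels in a slot do not all agree, given $\hat H^{(1)}=B$. Then
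$$\bar\eta:=\mathbb E\,\eta(B_t)\le C\delta^3.$$

**Step 2: matching slots.** Let $\pi_i$ be the probability that $B_t$ has label $i$. For $\pi_i>0$ put $n_i=\lceil\delta^{-2}/\pi_i\rceil$. Concatenating independent copies of the centralized scheme leaves its information rates unchanged, so we may assume that every $n_i$ divides $n$.

Let $U_0$ be the seed of the centralized scheme. Enlarge it to $U=(U_0,A^n)$, where the *reference estimates* $A_1,\dots,A_n$ are i.i.d. with the law of $\hat H^{(1)}$. Every TX can compute the inputs
$$x_s=x_s(W,U_0,A^n)$$
that the centralized encoder would send if its estimates were $A^n$.

For each label $i$ with $\pi_i>0$, cut $\{1,\dots,n\}$ into windows of length $n_i$. A *queue* is a label $i$ together with one of its windows. Each queue has $J+1$ increasing lists:

* the reference list, of those $s$ in the window for which $A_s$ has label $i$;
* for each $j$, the list of those $t$ in the window for which $\hat H_t^{(j)}$ has label $i$.

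TX $j$ matches the $r$-th entry of its own list with the $r$-th entry of the reference list, when both exist. This rule is causal. For each TX it defines a partial injection from real slots $t$ to reference slots $s$.

**Step 3: transmission.** Let $\kappa=(1+C_1\sqrt M\delta)^{-1}$.

* If TX $j\ge2$ matches $t$ with $s$, it sends its own coordinates of $\kappa x_s$.
* If TX 1 matches $t$ with $s$, and $A_s,B_t$ are regular, then these two matrices lie in the same cube and Lemma 3 applies. TX 1 sends its own coordinates of $\kappa Tx_s$.
* In all other cases a TX is silent.

Whenever antenna $m$ transmits, $|X_{m,t}|\le\kappa(|x_{m,s}|+C_1\delta\|x_s\|)$. Under (AP), injectivity and Minkowski's inequality show that the constraint is preserved. Under (IP), condition on $(S^n,A^n)$. This fixes the matching, and $\mathbb E[|x_{m,s}|^2\mid S^n,A^n]\le P$ for all $m,s$, so Minkowski's inequality again gives the constraint.

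**Step 4: most reference slots are delivered.** Call a queue *clean* if its $J$ real lists coincide. Call a reference slot $s$ *good* if its queue is clean, it is matched to a real slot $t(s)$, and $A_s$ and $B_{t(s)}$ are regular. Let $\mathcal G$ be the set of good slots. There are three ways to fail.

*Unmatched slots.* In one queue, the lengths of the reference list and of TX 1's list are independent $\mathrm{Bin}(n_i,\pi_i)$ variables. The expected excess of the first over the second is at most $\sqrt{n_i\pi_i}\le\delta n_i\pi_i$. Summing over queues gives at most $n\delta$.

*Unclean queues.* Let $e_i$ be the probability that some but not all TXs see label $i$ in a given slot. Then $\sum_ie_i\le J\bar\eta$. A queue is unclean with probability at most $n_ie_i$. This event is independent of the reference list, whose mean length is $n_i\pi_i\le\delta^{-2}+1$. So the expected number of reference slots in unclean queues is at most
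$$\sum_i\frac n{n_i}\cdot n_ie_i\,(\delta^{-2}+1)\le Cn\delta .$$

*Irregular matrices.* By (E2) and injectivity, these affect at most $Cn\delta$ slots in expectation.

Hence $\mathbb E[n-|\mathcal G|]\le Cn\delta$.

**Step 5: comparing the channels.** Let $s$ be good and $t=t(s)$. All TXs match $t$ with $s$, so $X_t=\kappa Tx_s$ by Lemma 3(ii). Put $G'_s=H'(H_t,A_s,B_t)$. By admissibility and (E3),
$$\frac{Y_{k,t}}{\kappa D_{kk}}=(G_s'x_s)_k+z_s',\qquad \operatorname{Var}z_s'\le1+C\delta .\tag{3}$$

Let $\Omega$ consist of $U$, $B^n$ and the labels seen by all the TXs. It is independent of $W$, and it determines $\mathcal G$, the matching, and all the matrices $D,T$. Given $\Omega$, the $H_t$ are independent.

In a slot where all labels agree, the law of $H_t$ given $\Omega$ is its law given $B_t$, further conditioned on an event of conditional probability $1-\eta(B_t)$. This law is within $\eta(B_t)$ of $\nu_{B_t}$ in total variation. Therefore
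$$\mathrm{TV}\big(\operatorname{law}(G_s'\mid\Omega),\nu_{A_s}\big)\le\eta(B_{t(s)})+C\delta .$$
By injectivity, the expected sum of these distances over $\mathcal G$ is at most $n\bar\eta+Cn\delta$.

Apply Lemma 2 with $\nu_s=\nu_{A_s}$ and $\varepsilon=C\delta$. Its first system has exactly the information rate of the centralized scheme. Its second system is (3), which receiver $k$ computes from its observations. Conditioning on $(S^n,U)$ in place of $(\Omega,G'_{\mathcal G})$ does not change the conditional joint law of $W$ and the outputs (3). The proposition follows. ∎

## 4. Proofs of Theorem 2 and Theorem 1(a)

### 4.1 The Gaussian model

Write $\sigma=\sigma_1$ and $\rho=\rho_1$. Property (E1) follows from $\sigma_j\le\delta^6$ and $1-\rho_j\le\sigma_j^2$.

For (E2), note that $A=\hat H^{(1)}$ is standard Gaussian. Each regularity condition fails with probability at most $C\lambda^{-2}=C\delta$:

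* For $\|A\|$, use Markov's inequality.
* The norm of a row of $A_{[K]}^{-1}$ is the reciprocal of the distance from one column of $A_{[K]}$ to the span of the others. That squared distance is exponential with mean 1.
* By unitary invariance, $|u_k|^2\sim\mathrm{Beta}(1,K-1)$.

For (E3), under $\nu_B$ we have $H=\rho B+\sigma\Xi$ with $\Xi$ standard Gaussian. Put
$$H'=\rho A+D^{-1}(H-\rho B)T=\rho A+\sigma D^{-1}\Xi T .$$
Lemma 3(i) gives $H'x=D^{-1}HTx$ on $\mathcal V(A)$. Applying (2) to each row of $\Xi$ gives the total variation bound.

Proposition 4 and Lemma 1 now prove Theorem 2 for the Gaussian model when $M=K$ or $N\ge K$. The next lemma handles the rest of case 1.

**Lemma 5.** Let $N=K-1$ and $\sigma\le\delta^6$. Under (AP), every scheme of type $\mathcal C_{\rm cen}$ can be replaced by an admissible one, at a loss of at most $C\delta\log(P/\delta)$ in each information rate.

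*Proof.* The component of the input in the null space of the estimate reaches the users only through the estimation error. We reproduce its effect with an artificial error.

Consider a slot with estimate $A$ and input $x$, and let $\Pi=A^+A$. If $A$ is not regular, send $x'=0$. Otherwise draw a fresh standard Gaussian $K\times M$ matrix $\Xi'$ from the seed and send
$$x'=\Pi x+\frac\sigma\rho A^+\Xi'(I-\Pi)x\ \in\ \operatorname{range}(A^*).$$
Since $K\sigma^2\lambda^2\le\rho^2$ for small $\delta$, averaging over $\Xi'$ gives
$$\mathbb E_{\Xi'}\|x'\|^2=\|\Pi x\|^2+\frac{\sigma^2}{\rho^2}\|A^+\|_{\rm F}^2\,\|(I-\Pi)x\|^2\le\|x\|^2.\tag{4}$$

Write $H=\rho A+\sigma\Xi$ and $\Lambda=I+(\sigma/\rho)\Xi A^+$. Then $Hx'=G'x$, where
$$G'=H\Pi+\sigma\Lambda\Xi'(I-\Pi),\qquad\text{whereas}\qquad H=H\Pi+\sigma\Xi(I-\Pi).$$
Given $A$, both $H\Pi$ and $\Lambda$ are functions of $\Xi\Pi$, which is independent of $\Xi(I-\Pi)$. Condition on $\Xi\Pi$ and apply (2) to the columns of $\Xi'$. This shows that the laws of $G'$ and $H$ given $A$ are within total variation distance
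$$C\,\mathbb E[\|\Lambda-I\|\mid A]\le C\sigma\lambda\le C\delta.$$
Lemma 2 now bounds the loss, with $\Omega$ the original seed together with the estimates, and $\mathcal G$ the set of regular slots.

By (4), the total average power is at most $MP$. To balance the antennas, draw a uniform $M\times M$ permutation matrix $Q$ from the seed, run the new scheme on the estimates $A_tQ$, and transmit $Qx'_t$. The pair $(H_tQ,A_tQ)$ has the law of $(H_t,A_t)$, so the information rates are unchanged. The input lies in $\operatorname{range}(A_t^*)$, and each antenna has average power at most $P$. ∎

### 4.2 The RVQ model

The phase of a selected codeword is uniform, and independent of the channel and of the codeword's direction. An encoder can draw it from the seed. We may therefore normalize each estimated row to have a nonnegative first coordinate.

For nonzero rows $y,a\in\mathbb C^2$, let
$$z(y,a)=\frac{|y_1a_2-y_2a_1|^2}{\|y\|^2\|a\|^2}$$
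be the squared sine of their angle. It is uniform on $[0,1]$ if one row is fixed and the other is isotropic.

**(E1).** Let $a$ be the normalized unit direction of a channel row, and let $b$ be its estimate from $L=2^{\beta_j}$ codewords. Then $z=z(a,b)$ is the minimum of $L$ independent uniform variables, and it is independent of $a$.

For some phase $\phi$ we have $d:=\|a-e^{i\phi}b\|\le\sqrt{2z}$. Comparing first coordinates gives $a_1|1-e^{i\phi}|\le2d$, so $\|a-b\|\le d(1+2/a_1)$. Since $a_1^2$ is uniform, $\mathbb E[1/a_1]=2$. Hence
$$\mathbb E\|a-b\|\le5\sqrt{2/L}\le C\delta^6.$$
The triangle inequality gives (E1).

**(E2).** For $B=\hat H^{(1)}$ we have $\|B\|\le\sqrt2$, $\|B^{-1}\|\le\sqrt2/|\det B|$, and $|u_k|\ge\min(|B_{11}|,|B_{21}|)/\sqrt2$. Each of $|\det B|^2$, $|B_{11}|^2$ and $|B_{21}|^2$ is uniform on $[0,1]$. This gives (E2).

**(E3).** Here $BT=DA$. Take $H'=D^{-1}HT$ and $L=2^{\beta_1}\ge2$. Given the estimate, the channel rows are independent. By Bayes' rule, a row with estimate $b$ has density
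$$f_b(y)=\pi^{-2}e^{-\|y\|^2}\,L\,(1-z(y,b))^{L-1}.$$

Let $a,b$ be row $k$ of $A,B$, and put $\Lambda=D_{kk}T^{-1}$. Then $b=a\Lambda$ and $\|\Lambda-I\|\le C\delta$. Row $k$ of $H'$ has density $|\det\Lambda|^2f_b(y\Lambda)$. For some $\varepsilon=C\delta$,
$$|\det\Lambda|^2\ge1-\varepsilon,\qquad\|y\Lambda\|^2\le(1+\varepsilon)\|y\|^2,\qquad z(y\Lambda,a\Lambda)\le(1+\varepsilon)z(y,a).$$
So both this density and $f_a$ are at least
$$(1-\varepsilon)\,\pi^{-2}e^{-(1+\varepsilon)\|y\|^2}\,L\,\big(1-(1+\varepsilon)z(y,a)\big)_+^{L-1}.$$
Integrating radius and direction separately, this function has integral $(1-\varepsilon)(1+\varepsilon)^{-3}\ge1-4\varepsilon$. The total variation distance is thus at most $4\varepsilon$ per row, uniformly in $L$.

Proposition 4 and Lemma 1 complete the proof of Theorem 2. ∎

### 4.3 Pooling the estimates

The first bound of Theorem 1(a) is Theorem 2 with $\delta=P^{-\alpha_J/12}$.

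For the second, note that given the estimates with indices in a set $\mathcal J$, the entries of $H$ are independent circular Gaussians. Their variance $\tau_{\mathcal J}^2$ satisfies
$$\tau_{\mathcal J}^{-2}=1+\sum_{j\in\mathcal J}(\sigma_j^{-2}-1).\tag{5}$$
Consequently,
$$I(H;\hat H^{(2)},\dots,\hat H^{(J)}\mid\hat H^{(1)})=KM\log\frac{\sigma_1^2}{\tau^2_{\{1,\dots,J\}}}\le C\frac{\sigma_1^2}{\sigma_2^2}.$$
By the inequalities of Pinsker and Jensen, the posterior of $H$ given all the estimates and the posterior given $\hat H^{(1)}$ are at expected total variation distance at most $C\sigma_1/\sigma_2$.

An encoder that knows only $\hat H^{(1)}$ can use the seed to generate fictitious values of the other estimates from their conditional law. It then runs any pooled scheme on them, which preserves either power constraint. Apply Lemma 2 with $\mathcal G=\{1,\dots,n\}$. Take $\nu_s$ to be the pooled posterior evaluated at the generated tuple, and $\nu_s'$ to be the posterior given $\hat H^{(1)}_s$. This yields
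$$\operatorname{gap}(\mathcal C_{\rm pool},\mathcal C_{\rm cen})=O(P^{-(\alpha_1-\alpha_2)/2}\log P).$$
Adding the two gaps proves Theorem 1(a). ∎

## 5. The converse

Put $\ell=\log P$ and $r=M-N$.

**Theorem 3.** In the Gaussian model, let $N\le K-2$ and $\sigma_j^2=P^{-\alpha_j}$, with $1\ge\alpha_1\ge\dots\ge\alpha_J\ge0$. Under either power constraint, every $R\in\mathcal C_{\rm dec}$ satisfies
$$R_{N+2}\le\alpha_2\ell+(r+2)\Big[\big(1+N(M+1)\big)(\ell-R_1)+\sum_{k=2}^{N+1}(\alpha_1\ell-R_k)\Big]+C.\tag{6}$$

*Proof.* Since (IP) implies (AP), we may assume (AP). Take a sequence of decentralized codes with vanishing error probability. We omit terms that vanish as $n\to\infty$ with $P$ fixed.

Let $F=F(S)$ be a matrix with $M$ columns that depends on the state of a slot. Define
$$\Phi_j(F)=\tfrac1n\,I\big(X^n;\ (F(S_t)X_t+Z_t)_{t\le n}\ \big|\ W_1,\dots,W_j,S^n,U\big),$$
where the $Z_t$ are fresh standard Gaussian vectors. This quantity is nonnegative and finite. It equals the conditional entropy of the observation minus the entropy of the noise, divided by $n$. We use four rules.

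**(R1)** $\Phi_{j+1}(F)\le\Phi_j(F)$, and $R_k\le\Phi_{k-1}(h_k)-\Phi_k(h_k)$.

The first inequality holds because conditioning reduces entropy. The second is Fano's inequality with $W_1,\dots,W_{k-1}$ given to receiver $k$.

**(R2)** If $F$ is obtained by stacking $F_1$ on $F_2$, then $\Phi_j(F)\le\Phi_j(F_1)+\Phi_j(F_2)$.

This is subadditivity of entropy.

**(R3)** For any $Q=Q(S)$, we have $\Phi_j(QF)\le\Phi_j(F)+\mathbb E\log\det(I+QQ^*)$.

To see this, put $y=FX+Z$ and $y'=QFX+Z'$. With the conditioning suppressed, $I(X;y')\le I(X;y)+I(X;y'\mid y)$. Also $I(X;y'\mid y)\le h(Z'-QZ)-h(Z')$, which is the stated extra term.

**(R4)** Let $\Gamma$ select $d$ of the $M$ coordinates. Suppose that $V=V(S)$ is such that $(\Gamma X_t)_{t\le n}$ is a function of $(W,U,V^n)$. Suppose also that, given $V$, the row $g=g(S)\in\mathbb C^d$ is circular Gaussian with covariance $\tau^2I$, where $\tau>0$. Then
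$$\Phi_j(\tau\Gamma)\le(d+1)\Phi_j(g\Gamma)+C.$$

To prove this, enlarge each state by copies $g_0,\dots,g_d$ of $g$, drawn independently given $V$. The conditional law of the observation in $\Phi_j(g\Gamma)$ depends on the states only through $(V^n,g^n)$. Hence $\Phi_j(g_i\Gamma)=\Phi_j(g\Gamma)$ for each $i$.

Let $G$ be the $d\times d$ matrix with rows $(g_i-g_0)/\tau$, $1\le i\le d$. Its law is that of a fixed invertible matrix times a standard Gaussian matrix, so $\mathbb E\log(1+\|G^{-1}\|^2)\le C$. We obtain $\tau\Gamma$ from the stack of the $g_i\Gamma$ by taking differences of rows and multiplying by $G^{-1}$. Rules (R2) and (R3) give (R4).

**Step 1: user 1.** The power constraint gives
$$\Phi_0(h_1)\le\mathbb E\log(1+\|h_1\|^2)+\log(1+MP)\le\ell+C.$$
By (R1),
$$\Phi_1(h_1)\le\ell-R_1+C.\tag{7}$$

Apply (R4) with $\Gamma=I$, $g=h_1$, $V$ the tuple of all estimates, and $\tau=\tau_{\{1,\dots,J\}}$. By (5), $\tau^{-2}\le JP^{\alpha_1}$. Write $h_k=(h_k/\tau)(\tau I)$ and use (R3). For every $k$ we get
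$$\Phi_1(h_k)\le\alpha_1\ell+(M+1)(\ell-R_1)+C.\tag{8}$$

**Step 2: the first $N+1$ users.** For $2\le k\le N+1$, (R1) gives $\Phi_{N+1}(h_k)\le\Phi_k(h_k)\le\Phi_1(h_k)-R_k$. Let $H^\circ$ consist of the first $N+1$ rows of $H$. By (R1), (R2), (7) and (8),
$$\Psi:=\Phi_{N+1}(H^\circ)\le\big(1+N(M+1)\big)(\ell-R_1)+\sum_{k=2}^{N+1}(\alpha_1\ell-R_k)+C.\tag{9}$$

**Step 3: eliminating TX 1.** Write $H^\circ=[H_a\ \ H_b]$, where $H_a$ has $N$ columns. As $H_a$ has $N+1$ rows, there is a unit row $u=u(H_a)$ with $uH_a=0$. Let $\Gamma$ select the last $r$ coordinates, and put $g=uH_b$. Then $uH^\circ=g\Gamma$, so (R3) gives $\Phi_{N+1}(g\Gamma)\le\Psi+\log2$.

Now take $V=(\hat H^{(2)},\dots,\hat H^{(J)},H_a)$. The sequence $(\Gamma X_t)$ is a function of $(W,U,V^n)$. This is the only place where decentralization is used.

Given $V$, the row $g$ is Gaussian with covariance $\tau^2I$, where now $\tau=\tau_{\{2,\dots,J\}}$ and $1\le\tau^{-2}\le JP^{\alpha_2}$. By (R4),
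$$\Phi_{N+1}(\tau\Gamma)\le(r+1)\Psi+C.$$

**Step 4: user $N+2$.** Split $h_{N+2}=[h_a\ \ h_b]$ in the same way. Set $v=h_aH_a^+$ and $w=h_b-vH_b$. Almost surely $H_a$ has full column rank, so
$$h_{N+2}=vH^\circ+(w/\tau)(\tau\Gamma).$$
The law of $(v,w)$ does not depend on $P$. The tail bound for inverse Gaussian matrices in Section 4.1 gives $\mathbb E\log(1+\|v\|^2+\|w\|^2)\le C$. Rules (R1)–(R3) therefore yield
$$R_{N+2}\le\Phi_{N+1}(h_{N+2})\le(r+2)\Psi+\alpha_2\ell+C.$$
Substituting (9) proves (6). ∎

**Proof of Theorem 1(b).** Under either constraint, $\mathcal C_{\rm cen}$ contains a point with
$$R_1\ge\ell-C,\qquad R_k\ge\alpha_1\ell-C\quad(k\ge2).$$
This is standard rate splitting [12], which we recall. Send a common Gaussian codeword of power $P/2$ from the first antenna. Add, for each user, a private codeword of power $P^{\alpha_1}/(2K)$. Its unit beam is chosen as a function of the other users' estimated rows, and is annihilated by them.

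All users can decode the common codeword at rate $(1-\alpha_1)\ell-C$. The remaining interference has mean power at most $\sigma_1^2P^{\alpha_1}=1$, so each private codeword supports rate $\alpha_1\ell-C$. Assign the common codeword to user 1.

Let $\Delta=\operatorname{gap}(\mathcal C_{\rm cen},\mathcal C_{\rm dec})$. Applying (6) to $(R-\Delta\mathbf 1)^+$ gives
$$\alpha_1\ell-\Delta\le\alpha_2\ell+(r+2)\big(1+N(M+2)\big)\Delta+C.$$
That is, $c\,\Delta\ge(\alpha_1-\alpha_2)\ell-C$. ∎

**Corollary.** If $N\le K-2$ and $\alpha_1=1>\alpha_2$, the decentralized sum DoF is at most $K-K(1-\alpha_2)/c<K$. So the centralized sum-DoF bound of [3] is not tight in general.

*Proof.* Average (6) over all orderings of the users. ∎

## 6. Scope

**Receiver knowledge.** In Theorem 2 the receivers need only $H$, $\hat H^{(1)}$ and the seed. The other estimates enter the construction only through their labels, of which there are at most $\delta^{-C}$. By Fano's inequality, these labels have conditional entropy $O(\delta^3\log(1/\delta))$ per slot given $\hat H^{(1)}$. Withholding them lowers each information rate by at most that amount.

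**One case under (IP).** Suppose $N=K-1$ and $M>K$, with the instantaneous constraint. Proposition 4 gives a vanishing loss for every admissible scheme, including pseudo-inverse ZF and regularized ZF. For arbitrary codes, (4) followed by scaling by $M^{-1/2}$ gives a gap of at most $\log M+o(1)$, by (1). I do not prove that the gap vanishes for arbitrary codes in this case. Under (AP) there is no exception.

**Constants and complexity.** The exponent $1/12$ and the constant $c$ are not optimized. Unlike the linear precoders of [1, 2], the simulation uses long blocks and global channel knowledge at the receivers.
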